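\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Bump}{\mathrm{Bump}}

\title{A Near-Optimal Separation between CDCL and DPLL Solvers for Every Decay Factor, Restart Policy and Tie-Breaking Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every CNF formula with a resolution refutation of length $m$ is a restriction of a formula with $O(m)$ additional variables that CDCL with VSIDS and fixed phase refutes within $4m+230$ conflicts. This holds for every decay factor, every restart policy (including none), every tie-breaking rule and every order of unit propagation. A variant holds with phase saving for all but an exponentially small fraction of the variable orders. It follows that all these solvers need only $O(N)$ conflicts on $N$-variable formulas on which DPLL needs $2^{\Omega(N/\log N)}$ steps, and that they are exponentially separated from regular resolution as well. The previous separation, due to Samar, Vinyals and Ganesh, used a specific configuration and had exponent $\Omega(\sqrt N)$. We also prove that their bound for the Ordering Principle remains true without restarts.
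\end{abstract}

\section{Introduction}

Solvers based on Conflict-Driven Clause Learning (CDCL) have replaced plain DPLL in most applications of SAT. Proof complexity offers a reason: DPLL produces tree-like resolution proofs, whereas CDCL with restarts can reproduce any resolution proof with polynomial overhead~\cite{AFT,PD}. That simulation, however, is free to choose its decisions. A real solver takes them from a heuristic such as VSIDS~\cite{Chaff}, which can miss short proofs~\cite{Vin}, and no efficient algorithm finds short proofs in general unless $\mathsf P=\mathsf{NP}$~\cite{AM}.

Samar, Vinyals and Ganesh~\cite{SVG} recently gave the first exponential separation between a fully deterministic CDCL solver and DPLL. Their solver refutes the Ordering Principle on $N$ variables with $O(N)$ conflicts, while tree-like resolution needs size $2^{\Omega(\sqrt N)}$~\cite{BG}. It has decay factor at most $1/2$, gives every decision the value false, and restarts after every conflict. It also breaks ties in one particular order, which a special-purpose pre-processor recovers from the input. The authors leave open whether restarts are needed, and explain that their proof depends on the tie-breaking. Experiments suggest that the small decay factor is essential for these formulas~\cite{EGGNS}.

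Is the advantage over DPLL then a property of one configuration, or of conflict-driven branching as such? And how large can it be?

In this paper we show that the assumptions on decay, restarts and tie-breaking can all be dropped at once, with no pre-processor, and that the advantage is as large as for nondeterministic CDCL. Given a formula $F$ and a refutation of length $m$, we build a formula $F^*$ that has $F$ as a restriction and that every VSIDS solver with fixed phase refutes within $4m+230$ conflicts (Theorem~\ref{thm:main}). A variant covers phase saving for almost all variable orders (Theorem~\ref{thm:saving}). Lower bounds for $F$ carry over to $F^*$. This raises the exponent of the separation from $\sqrt N$ to $N/\log N$, where $N$ is the trivial limit, and extends the separation to regular resolution (Corollary~\ref{cor:sep}).

The idea of writing a refutation into a formula, so that a restriction recovers the original, is the \emph{proof trace extension} of Beame, Kautz and Sabharwal~\cite{BKS}; see also~\cite{BHJ,HBPV}. Those results, like the separation from regular resolution in~\cite{BBJ}, supply the solver with the right decisions. The idea of using conflicts to steer VSIDS comes from Vinyals's pitfall formulas~\cite{Vin}, which lead the solver into a hard subformula. We have to lead it along a given proof, whatever its ties and restarts do.

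Like proof trace extensions, our formulas are built for the purpose. We therefore also return to the unmodified Ordering Principle, and prove that the solver of~\cite{SVG} refutes it with exactly the same number of learned clauses when restarts are turned off (Theorem~\ref{thm:op}).

\section{Preliminaries}

\subsection{Refutations}

A \emph{RUP refutation}~\cite{GN} of $F$ of length $m$ is a sequence $L_1,\dots,L_m$ of non-tautological clauses, with $L_m$ empty, such that for each $j$ unit propagation on $F\land L_1\land\dots\land L_{j-1}$ reaches a conflict from the assignment that falsifies $L_j$. The conflict is still reached if $L_1,\dots,L_{j-1}$ are replaced by subclauses. The derived clauses of a resolution refutation form a RUP refutation. So do the learned clauses of a CDCL run, followed by the empty clause. We assume that $F$ does not contain the empty clause.

\subsection{Ordering Principle}

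The formula $OP_n$ has variables $P_{i,j}$ for distinct $i,j\in[n]$; we call $i$ the row and $j$ the column. Its clauses are, for distinct indices,
\[
A(i,j,k)=\neg P_{i,j}\lor\neg P_{j,k}\lor P_{i,k},\qquad
B(i,j)=\neg P_{i,j}\lor\neg P_{j,i},\qquad
D(j)=\bigvee_{i\ne j}P_{i,j}.
\]
We write $E(j,s)=\bigvee_{i\le s,\,i\ne j}P_{i,j}$. Thus $D(j)=E(j,n)$ and $E(j,j)=E(j,j-1)$.

\subsection{VSIDS}

Scores start at $0$. At each conflict all scores are multiplied by a decay factor $\delta\in(0,1]$, and some variables are \emph{bumped}, that is, their scores increase by $1$. We allow either of the two usual bumping rules. The \emph{clause rule}, used in~\cite{SVG}, bumps the variables of the learned clause. The \emph{analysis rule} bumps the variables of all clauses used in the conflict analysis. As in~\cite{SVG}, arithmetic is exact.

Up to a common factor, the score of $x$ is the sum of the weights $w_i=\delta^{-i}$ of the conflicts $i$ that bumped $x$. Theorems~\ref{thm:main} and~\ref{thm:saving} use only that $0<w_1\le w_2\le\cdots$, so the decay factor may even change during the run.

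\subsection{CDCL Configuration}
\label{sec:config}

A trail is \emph{stable} if no clause is unit or falsified. A \emph{VSIDS solver} is any CDCL solver of the following kind.
\begin{itemize}
\item \textbf{Propagation.} Unit clauses are propagated in any order, and any falsified clause may be reported as the conflict. Decisions are made only on stable trails.
\item \textbf{Branching.} A decision picks an unassigned variable of highest score. Ties are broken in any way.
\item \textbf{Phase.} With \emph{fixed phase}, decisions assign false. With \emph{phase saving}, they assign the value that the variable last had, or false if it has had none.
\item \textbf{Learning.} The 1UIP scheme resolves the falsified clause with reasons, in reverse trail order, until one literal of the current level remains. The solver learns the result, backjumps, and asserts that literal. Clauses are not deleted (but see Remark~\ref{rem:deletion}).
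\item \textbf{Restarts.} The solver may restart on any stable trail or immediately after an assertion, at most once between consecutive conflicts.
\end{itemize}
The configuration of~\cite{SVG} is a VSIDS solver with fixed phase. A polynomial number of conflicts implies polynomial running time.

A learned clause is never already in the database, since it would then have been unit at an earlier level. Whether it keeps its literals that are false at level $0$ makes no difference to the run. We call it a \emph{unit} if it has just one other literal. We ignore bumps of variables assigned at level $0$.

\subsection{DIMACS Representation}

A DIMACS file orders the variables, the clauses, and the literals within each clause. A VSIDS solver can use these orders only to break ties and to schedule propagation. Theorem~\ref{thm:main} leaves both arbitrary, so it applies to every representation without pre-processing. Theorem~\ref{thm:saving} assumes that ties are broken by the order of the variables.

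\section{Main Result}

We say that $x$ \emph{outranks} $y$ if, until the next conflict, the solver cannot decide $y$ while $x$ is unassigned. Our bounds for all decay factors rest on one property of VSIDS.

\begin{lemma}[\bf Domination Lemma]\label{lem:dom}
Suppose that the conflicts that bumped $y$ can be mapped injectively to conflicts that bumped $x$, never to an earlier conflict, and that some conflict that bumped $x$ is left over. Then $x$ outranks $y$.
\end{lemma}
\begin{proof}
The weights are positive and nondecreasing, so $x$ has the higher score.
\end{proof}

\begin{theorem}\label{thm:main}
Given a formula $F$ with $n$ variables and a RUP refutation of length $m$, one can construct in polynomial time a formula $F^*$ with $n+O(m)$ variables such that
\begin{enumerate}
\item setting all new variables to true restricts $F^*$ to $F$, and
\item every VSIDS solver with fixed phase refutes $F^*$ within $4m+230$ conflicts.
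\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:saving}
Given also $k\ge1$, one can construct in time polynomial in the input and $k$ a formula $F^\circ$ with $n+O(m+k)$ variables that restricts to $F$ in the same way and has the following property. For all but a $(9/10)^k$ fraction of the variable orders, every VSIDS solver that breaks ties by that order, with fixed phase or with phase saving, refutes $F^\circ$ within $4m+2k$ conflicts.
\end{theorem}

Both formulas take the solver through a sequence of stages. A \emph{learning stage} makes it learn the next clause of the refutation. This bumps variables of $F$, which could attract later decisions, so a \emph{refresh stage} then bumps the variables that control all later stages. Each stage ends with a learned unit, which clears the trail and starts the next stage. In $F^*$, a \emph{seed} forces the first bump however the initial ties are broken.

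\subsection{The Stages}

For a set $R$ of variables and a clause $K$, write $R\Rightarrow K$ for the clause $K\lor\bigvee_{r\in R}\neg r$, and call $R$ its \emph{gate}. A gate is \emph{closed} if one of its variables is false or two are unassigned. A clause behind a closed gate is neither unit nor falsified.

For variables $a,b,y$ and a set $Z$ of variables, $\Bump(a,b,y;Z)$ consists of the \emph{short} clauses $a\lor\neg z$ and $b\lor\neg z$ for $z\in Z$, and the two \emph{long} clauses
\[
a\lor b\lor\bigvee Z\lor y,\qquad a\lor b\lor\bigvee Z\lor\neg y .
\]

We call the variables of $F$ the \emph{data} variables, and add a \emph{guard} variable $g$. A \emph{guarded clause} has the form $\neg g\lor C$, with $C$ over the data variables. Stage $t\in[T]$ has two \emph{controllers} $c_t,d_t$, two \emph{lock variables} $r_t,r'_t$ and, if it is a refresh stage, a variable $y_t$. Let $R_t=\{r_t,r'_t\}$, and let $Z_t$ be the set of controllers of the stages after $t$. The gate $R_0$ is specified later. The clauses are:
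\[
\begin{array}{ll}
\textbf{Formula} & \neg g\lor C\quad\text{for }C\in F,\\[3pt]
\textbf{Every stage }t & R_{t-1}\Rightarrow r_t\lor r'_t,\quad R_{t-1}\Rightarrow r_t\lor\neg r'_t,\quad R_{t-1}\Rightarrow\neg r_t\lor r'_t,\\
& R_t\Rightarrow c_t,\quad R_t\Rightarrow d_t,\\[3pt]
\textbf{Refresh stage }t & R_{t-1}\Rightarrow K\quad\text{for }K\in\Bump(c_t,d_t,y_t;Z_t),\\[3pt]
\textbf{Learning stage }t\textbf{ for }L_j & R_{t-1}\Rightarrow c_t\lor\neg\ell,\quad R_{t-1}\Rightarrow d_t\lor\neg\ell\quad\text{for }\ell\in L_j,\\
& R_{t-1}\Rightarrow c_t\lor d_t\lor g,\\[3pt]
\textbf{End} & R_T\Rightarrow g.
\end{array}
\]
The \emph{main sequence} consists of learning stages for $L_1,\dots,L_m$, in this order, with one refresh stage between each two. It has $2m-1$ stages and forms the end of both constructions.

Let $\sigma$ set all new variables to true. Every clause other than the guarded ones contains a new variable positively, and the same will hold for the seed. Hence $\sigma$ restricts both formulas to $F$.

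\begin{definition}[\bf Beginning of a Stage]
Stage $t$ \emph{begins} when the trail is stable at level $0$ and:
\begin{enumerate}
\item $R_{t-1}$ is true, the data variables and the variables of stages $t,\dots,T$ are unassigned, and $g$ is not true;
\item no controller or lock variable of stages $t,\dots,T$ has ever been true, and a decision on $g$ would assign false;
\item every clause not yet satisfied is a guarded clause, an original clause of one of the stages $t,\dots,T$, or the End clause.
\end{enumerate}
\end{definition}

The next four lemmas hold with either phase rule. During stage $t$ the gates $R_{t+1},\dots,R_T$ stay closed, because their variables are decided false and occur positively only behind closed gates. The gate $R_t$ stays closed until the unit in the next lemma is learned. So only the guarded clauses and the clauses with gate $R_{t-1}$ matter, and we omit that gate. Decisions on variables outside these clauses propagate nothing.

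\begin{lemma}[\bf Lock Lemma]\label{lem:lock}
In stage $t$, the first assignment to a variable of $R_t$ is a decision. It causes a conflict that bumps only variables of $R_t$. If $t<T$, the solver then returns to level $0$ and makes $r_t,r'_t,c_t,d_t$ true.
\end{lemma}
\begin{proof}
None of the three lock clauses is unit while both variables are unassigned. Say that $r_t$ is decided false. Then $R_t$ is still closed, the clauses $r_t\lor r'_t$ and $r_t\lor\neg r'_t$ conflict, and the solver learns the unit $r_t$. At level $0$ this propagates $r'_t$, and then $c_t$ and $d_t$. Nothing else is propagated, since each clause of stage $t+1$ has two unassigned variables outside its gate.
\end{proof}

We call this the \emph{lock conflict}. It satisfies all original clauses of stage $t$ at level $0$. If the stage has only finitely many other conflicts, the lock conflict must occur, as the solver eventually has nothing else to decide.

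\begin{lemma}[\bf Refresh Lemma]\label{lem:refresh}
Suppose that a refresh stage $t$ begins. It has at most one conflict besides the lock conflict, and then stage $t+1$ begins. This conflict bumps all of $Z_t$, and nothing outside $Z_t\cup\{c_t,d_t,y_t\}$. It does occur if, when the stage begins, $c_t$ and $d_t$ outrank $y_t$, $r_t$ and $r'_t$.
\end{lemma}
\begin{proof}
The guard is never true in this stage, so guarded clauses can only propagate $\neg g$. The controllers $c_t,d_t$ occur only positively, so they become false only by decision. When one is decided false, all of $Z_t$ is false by the end of that level. A long clause could propagate a variable of $Z_t$ only with both controllers false, when $Z_t$ is already assigned. Hence no variable of $Z_t$ is ever true, and no short clause is falsified.

Any conflict other than the lock conflict therefore needs both controllers false. Say that $d_t$ is decided second. Then $y_t$ is unassigned, since otherwise a long clause would have propagated $d_t$. The long clauses conflict on $y_t$. Their resolvent $c_t\lor d_t\lor\bigvee Z_t$ has only $d_t$ at the current level, so it is learned. From then on it makes one controller true whenever the other is false, so there is no second such conflict. The lock conflict satisfies it at level $0$.

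If the controllers outrank $y_t,r_t,r'_t$, then these three variables stay unassigned until both controllers are assigned. So nothing makes a controller true, both are decided false, and the conflict occurs.
\end{proof}

\begin{lemma}[\bf Learning Lemma]\label{lem:learn}
Suppose that the learning stage $t$ for $L_j$ begins, that the database contains a clause $\neg g\lor L'_i$ with $L'_i\subseteq L_i$ for each $i<j$, and that $c_t,d_t$ outrank $g$, $r_t$, $r'_t$ and all data variables. Then the stage has at most one conflict besides the lock conflict, and it bumps only $g$ and data variables. Afterwards the database contains a clause $\neg g\lor L'_j$ with $L'_j\subseteq L_j$, and stage $t+1$ begins if $t<T$.
\end{lemma}
\begin{proof}
Suppose first that the database has no such clause for $L_j$. Then $g$ is unassigned at level $0$. The solver does not decide $g$, a data variable or a variable of $R_t$ while $c_t$ or $d_t$ is unassigned. One controller is therefore decided false, and this falsifies $L_j$. By assumption no guarded clause becomes unit. The other controller is then decided false, and $g$ is propagated at a new level.

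At this point the assigned data variables are exactly those of $L_j$, and the guarded clauses act as $F$ together with the $L'_i$ and possibly further clauses. By the RUP property, propagation reaches a conflict. The falsified clause and the reasons of all data literals of this level are guarded, and $g$ precedes these literals on the trail. So the analysis resolves all of them away and stops with $\neg g$ as the only literal of the current level. The remaining literals belong to $L_j$. The solver thus learns $\neg g\lor L'_j$ and asserts $\neg g$, which also makes the saved phase of $g$ false.

It remains to consider the time during which the database has such a clause. As before, a controller becomes false only by decision. At that moment no literal of $L_j$ is true, or the controller would have been propagated. So $L_j$ is falsified without conflict, and by the end of the level $g$ is false and the other controller is true. Hence $g$ is never propagated to true, nor is it decided true. Guarded clauses then propagate only $\neg g$, and the next conflict is the lock conflict.
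\end{proof}

\begin{lemma}[\bf Run Lemma]\label{lem:run}
Suppose that the main sequence begins at a time when all its controllers have positive score, while its other variables, the guard and the data variables have score $0$. Then the solver refutes the formula within $4m-1$ further conflicts.
\end{lemma}
\begin{proof}
We use induction over the stages. When stage $t$ begins, its controllers have positive score and its other variables still have score $0$. If it is a refresh stage, its conflict therefore occurs and bumps $Z_t$.

Suppose it is a learning stage. The guard and the data variables have been bumped only by conflicts of earlier learning stages, at most once per stage. Map each such conflict to the conflict of the following refresh stage, which bumped $c_t$ and $d_t$. A bump from before the main sequence is left over. By the Domination Lemma, the hypothesis of the Learning Lemma holds.

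Each stage has at most two conflicts. Since $L_m$ is empty, the last stage leaves the unit $\neg g$ in the database. After its lock conflict, the lock clauses and the End clause give a conflict at level $0$. The total is at most $2(2m-1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saving}]
Let $R_0=\emptyset$, and put $k$ refresh stages before the main sequence. Stage $1$ begins at the start of the run. Call $t\le k$ \emph{good} if $c_t$ and $d_t$ both precede $y_t,r_t,r'_t$ in the variable order. In a random order these events are independent, and each has probability $2!\,3!/5!=1/10$.

Suppose that some $t$ is good. If no earlier stage had a refresh conflict, the five variables of stage $t$ all have score $0$ when it begins, so the controllers outrank the other three. Either way, one of the first $k$ stages has a refresh conflict, and it bumps all controllers of the main sequence. These stages have at most $2k$ conflicts, and the Run Lemma applies after them.
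\end{proof}

\subsection{The Seed}

An unfavourable tie-breaking rule could defeat the previous argument by deciding the lock variables one after another, so that no controller is ever bumped. To prevent this, we keep $R_0$ closed until the controllers have been bumped.

The seed has two \emph{blocks} $S_i=\{a_i,b_i,p_i,q_i,s_i\}$, $i=1,2$, and two further variables $e_1,e_2$. Let $R_0=S_1\cup S_2$, and call its elements \emph{seed variables}. Let $Z=Z_0$ be the set of all controllers. For $\{i,j\}=\{1,2\}$ the clauses are:
\begin{itemize}
\item[(S1)] $u\lor v$ for all $u\in S_1$ and $v\in S_2$;
\item[(S2)] $\Bump(a_i,b_i,e_i;Z)$;
\item[(S3)] $\neg a_j\lor\neg b_j\lor K$, where $K$ is one of the seven clauses that contain each of $p_i,q_i,s_i$ and have a positive literal, or is $\neg p_i\lor\neg q_i\lor\neg s_i\lor u$ with $u\in\{a_i,b_i\}$.
\end{itemize}
These clauses force all ten seed variables to be true. Working on one block bumps $a_j$ and $b_j$ in the other. When the solver turns to that other block, it decides these two variables first, and (S2) bumps $Z$. The formula $F^*$ consists of the seed, the guarded clauses of $F$, the main sequence and the End clause.

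\begin{lemma}[\bf Seed Lemma]\label{lem:seed}
For every VSIDS solver with fixed phase, stage $1$ of $F^*$ begins after at most $228$ conflicts. At that time all controllers have positive score, while the other stage variables, the guard and the data variables have score $0$.
\end{lemma}

The proof is in Section~\ref{sec:seedproof}. Together with the Run Lemma it proves Theorem~\ref{thm:main}.

\subsection{Separations}

\begin{corollary}\label{cor:sep}
There are families of formulas, with $N$ variables and size polynomial in $N$, that every VSIDS solver with fixed phase refutes within $O(N)$ conflicts, and that require
\begin{enumerate}
\item size $2^{\Omega(N/\log N)}$ in tree-like resolution, and hence for every DPLL solver, or respectively
\item size $2^{\Omega(N/(\log^7N\log\log N))}$ in regular resolution.
\end{enumerate}
There are also such families for VSIDS solvers with phase saving, for all but a $2^{-\Omega(N)}$ fraction of the variable orders.
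\end{corollary}
\begin{proof}
Ben-Sasson, Impagliazzo and Wigderson~\cite{BIW} give formulas with resolution refutations of length $O(h)$ and tree-like size $2^{\Omega(h/\log h)}$. Urquhart~\cite{Urq} gives formulas with refutations of length $O(h\log^5h)$ and regular size $2^{\Omega(h/(\log^2h\log\log h))}$; see~\cite{VEJN} for an improvement. Discard the clauses that the short refutation does not use. This preserves the lower bounds and ensures $n\le m$. Now apply Theorem~\ref{thm:main}, or Theorem~\ref{thm:saving} with $k=m$. Both proof systems are closed under restrictions, so the lower bounds carry over.
\end{proof}

The same argument transfers any gap between resolution and a proof system that is closed under restrictions.

\begin{remark}
Theorem~\ref{thm:main} is optimal up to its constants. Let $m$ be the length of a shortest RUP refutation of $F$. Any CDCL run on $F^*$, even with the best possible decisions and restarts, restricts under $\sigma$ to a RUP refutation of $F$, so it has at least $m$ conflicts. The largest gap between nondeterministic CDCL and DPLL is therefore attained, up to a constant factor in the number of conflicts, by all VSIDS solvers with fixed phase simultaneously.
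\end{remark}

\begin{remark}\label{rem:deletion}
Clause deletion can be allowed. Each learned clause $\neg g\lor L'_j$ has literals from at most two decision levels when it is learned. Every other learned clause is satisfied at level $0$ within $230$ conflicts. Hence Theorems~\ref{thm:main} and~\ref{thm:saving} hold under any deletion policy that keeps the clauses with literal block distance at most $2$ and the $230$ most recent ones.
\end{remark}

\subsection{The Ordering Principle without Restarts}

We now take the configuration of~\cite{SVG} and turn restarts off. Thus $\delta\le1/2$, bumping follows the clause rule, the phase is fixed, and ties are broken by column and then by row. Propagation is breadth-first, as in~\cite{SVG}. That is, trail literals are processed in order, and the \emph{pass} of a literal visits all clauses containing its negation, propagating those that are unit and stopping at one that is falsified.

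Since $\delta\le1/2$, the weight of a conflict exceeds the sum of all earlier weights. So a variable whose last learned clause is more recent has the higher score. This is the Focus Lemma of~\cite{SVG}.

\begin{theorem}\label{thm:op}
On $OP_n$ with $n\ge6$, this solver learns exactly the following clauses, up to literals false at level $0$:
\[
\begin{array}{ll}
\textbf{Opening} & E(1,n-1),\ E(1,n-2),\ E(n-2,n-1),\ E(1,n-3);\\[3pt]
\textbf{Round }f=n-3,\dots,2 & E(f+1,f),\quad E(f,n-1),\dots,E(f,f+1),\quad E(1,f-1).
\end{array}
\]
The last entry, $E(1,1)$, is empty and stands for the conflict at level $0$. The solver thus refutes $OP_n$ after learning $\binom n2-3$ clauses.
\end{theorem}

All conflicts of this run have the same shape. Call column $s$ \emph{finished} if $s\ge n-1$ or $E(s,s-1)$ has been learned.

\begin{lemma}[\bf Step Lemma]\label{lem:step}
Let $j<s$, and assume that all clauses learned so far are among those listed above. Suppose that $E(j,s)$ propagates $P_{s,j}$ at a moment when it is the only unit clause, no clause is falsified, and all assigned variables have both indices below $s$. Suppose also that each literal whose pass is not complete is a false entry of column $j$ or a true entry of row $j$.
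\begin{enumerate}
\item By the end of the pass of $P_{s,j}$, the trail has gained exactly the following further literals: $P_{s,k}$ for each true $P_{j,k}$, and $\neg P_{i,s}$ for each $i<s$. The reason of $\neg P_{i,s}$ is $A(i,s,j)$ if $i\ne j$, and $B(j,s)$ if $i=j$.
\item If $s\ge3$ and column $s$ is finished, a conflict follows. Unless the level is $0$, its analysis passes through $E(s,s-1)$ and then through $E(j,s-1)$.
\end{enumerate}
\end{lemma}

The proof is in Section~\ref{sec:stepproof}. We write $\mathrm{Step}(j,s)$ for an application of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:op}]
The \emph{base trail} for $f$ consists of the decisions $\neg P_{2,1},\dots,\neg P_{f-1,1}$, followed by $P_{f,1}$ and by $\neg P_{i,f}$ for all $i<f$. Its last level is the \emph{base level}. By part 1 of $\mathrm{Step}(1,f)$, learning $E(1,f)$ with $f\le n-2$ leads to this trail. The trail is stable, since at that time $D(f)$ is the only positive clause of column $f$ and has two or more unassigned entries.

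\emph{Opening.} The solver decides $\neg P_{2,1},\dots,\neg P_{n-1,1}$, and $\mathrm{Step}(1,n)$ gives $E(1,n-1)$. It asserts $P_{n-1,1}$, and $\mathrm{Step}(1,n-1)$ gives $E(1,n-2)$. On the base trail for $n-2$, the only unassigned variable of positive score is $P_{n-1,1}$. Deciding it propagates $\neg P_{n-1,n-2}$, and $\mathrm{Step}(n-2,n)$ gives $E(n-2,n-1)$. The solver asserts $P_{n-1,n-2}$ at the base level, and $\mathrm{Step}(n-2,n-1)$ reaches $E(n-2,n-3)$. All literals of this clause lie at the base level. The analysis therefore continues through the reasons of the base trail and ends with $E(1,n-3)$.

\emph{Round $f$.} By induction the solver is on the base trail for $f$, and all columns $s\ge f+2$ are finished. The last learned clauses are $E(f+1,n-1),\dots,E(f+1,f+2),E(1,f)$, and no other learned clause lies in columns $2,\dots,f+1$.

The variables of $E(f+1,f+2)$ have equal scores and outrank all other unassigned variables. So the solver decides $\neg P_{1,f+1},\dots,\neg P_{f,f+1}$. The only true variable is $P_{f,1}$, and $A(f,1,f+1)$ is satisfied by the first of these decisions. Hence nothing is propagated until the last of them makes $E(f+1,f+2)$ unit. Then $\mathrm{Step}(f+1,f+2)$ gives $E(f+1,f)$, which finishes column $f+1$.

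The solver asserts $P_{f,f+1}$ at the level of $\neg P_{f-1,f+1}$, which is above the base level. This propagates only $\neg P_{f+1,f}$. By the Focus Lemma, the next decisions are $\neg P_{f+2,f+1},\dots,\neg P_{n-1,f+1}$, in this order. Each $\neg P_{s,f+1}$ propagates $\neg P_{s,f}$ through $A(s,f,f+1)$, and nothing else happens until $D(f)$ becomes unit. The entries $P_{f+1,f},\dots,P_{n-1,f}$ are now false at distinct increasing levels, all above the base level.

So $\mathrm{Step}(f,n)$ gives $E(f,n-1)$. For $s=n-1,\dots,f+2$ in turn, the solver backjumps to the level of $\neg P_{s-1,f}$, where all assigned variables have indices below $s$. It asserts $P_{s,f}$, and $\mathrm{Step}(f,s)$ gives $E(f,s-1)$. In each case $P_{s-1,f}$ is the only literal of the current level, so the analysis stops there.

After learning $E(f,f+1)$, the solver asserts $P_{f+1,f}$ at the base level, and $\mathrm{Step}(f,f+1)$ gives a conflict. If $f=2$, the base level is $0$ and the run ends. Otherwise the analysis reaches $E(f,f-1)$, continues through the reasons of the base trail, and ends with $E(1,f-1)$.

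The number of nonempty learned clauses is $4+\sum_{f=2}^{n-3}(n-f+1)-1=\binom n2-3$.
\end{proof}

\section{Correctness}

This section gives the two remaining proofs, which account for all propagations that can occur.

\subsection{Proof of the Seed Lemma}
\label{sec:seedproof}

We consider the run until $R_0$ is true at level $0$, and let learned clauses keep their literals that are false at level $0$. Throughout, $\{i,j\}=\{1,2\}$.

An \emph{$i$-clause} has the form $\neg a_j\lor\neg b_j\lor K$, where $K$ is over $S_i$, has a positive literal, and contains neither $\neg a_i$ nor $\neg b_i$. The clauses (S3) are of this form. Let $W_i=a_i\lor b_i\lor\bigvee Z$. We call $W_i$ and the two long clauses of $\Bump(a_i,b_i,e_i;Z)$ \emph{wide}. We prove the following invariant, together with (a)--(d) below, by induction along the run:
\begin{quote}
Every learned clause is a $1$-clause, a $2$-clause, $W_1$, $W_2$, or a unit that makes a seed variable true.
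\end{quote}
Learned units are satisfied at level $0$ and take no part in later conflicts.

\medskip\noindent\textbf{(a) The gate $R_0$ is closed above level $0$.}
At level $0$ only seed variables are assigned, and they are true. If nine are true, (S3) propagates the tenth. So two or more are unassigned when level $0$ is stable. Until a seed variable is decided, no further one is propagated. Indeed, (S1) and the $i$-clauses contain only seed variables, and the other seed clauses could propagate one only if some $a_i$ or $b_i$ were false or some $z\in Z$ were true, which (b) excludes. Once a seed variable is decided, it is false.

It follows that the stage clauses are inactive, that $g$ is never true, and that guarded clauses take no part in conflicts. Every conflict has a seed decision on its trail. If the first such decision is in $S_i$, we say that the conflict \emph{belongs to block $i$}.

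\medskip\noindent\textbf{(b) No controller is ever true.}
Only a $j$-clause can propagate $\neg a_i$, and then $b_i$ is true; likewise with $a_i$ and $b_i$ exchanged. So $a_i$ and $b_i$ are both false only if both were decided. In that case $Z$ was already false at the level of the first decision. Hence no wide clause propagates a controller. In particular, no short clause of (S2) is ever falsified.

\medskip\noindent\textbf{(c) An analysis that uses a wide clause learns $W_i$.}
Suppose that a wide clause is used as the reason of $b_i$, so that $a_i$ was false before $b_i$ was assigned. The analysis must also use a clause containing $\neg b_i$. This is a $j$-clause, and it contains the true literal $\neg a_i$. It can then only be the reason of $\neg a_i$, which requires $b_i$ to be assigned before $a_i$. This is a contradiction, and the case of $a_i$ is symmetric.

So a wide clause is used only when $a_i$ and $b_i$ have both been decided. At the second decision, $e_i$ was unassigned and $W_i$ had not been learned, or that variable would have been propagated. The level of this decision ends in a conflict. Since $e_i$ occurs only in the two long clauses, one of them is the falsified clause and the other is the reason for $e_i$ or $\neg e_i$. Their resolvent $W_i$ has one literal of the current level, and is learned. We call this a \emph{wide conflict}. It bumps all of $Z$.

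\medskip\noindent\textbf{(d) All other conflicts preserve the invariant.}
Controllers occur positively only in wide clauses and behind closed gates. So any other analysis uses only (S1), $1$-clauses and $2$-clauses. These are satisfied by $\sigma$, so the learned clause has a positive literal. Suppose that the conflict belongs to block $i$, with the first seed decision at level $h$.

If the conflict is at level $h$, the learned clause has no literal from levels $1,\dots,h-1$ and is a unit. Its literals from level $0$ are negative, so the remaining literal is positive.

If the conflict is above level $h$, then (S1) made all of $S_j$ true by the end of level $h$. This satisfies (S1) and all $j$-clauses, so the analysis uses only $i$-clauses. It never resolves on $a_j$ or $b_j$, and it learns an $i$-clause. This completes the induction.

\medskip\noindent\textbf{(e) Stage $1$ begins.}
There are at most $2^2\cdot3^3=108$ different $i$-clauses for each $i$. So there are at most $216+2+10=228$ conflicts, none of them at level $0$. No total assignment with a false seed variable satisfies (S1) and (S3), so $R_0$ does become true at level $0$. This satisfies all seed clauses, original and learned. No stage variable has been true, and no conflict has involved the guard, a data variable, or a stage variable other than a controller. It remains to show that the controllers have been bumped.

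\medskip\noindent\textbf{(f) A wide conflict occurs.}
Suppose not. By symmetry, let the first conflict belong to block $1$. Consider the period before any conflict belongs to block $2$. No $2$-clause is learned in this period.

We claim that no variable of $S_2$ becomes assigned at level $0$ in this period. While none is, no clause can propagate one at level $0$. Now let $v\in S_2$, and set $v$ false and $S_1$ true. This satisfies (S1) and all $1$-clauses, and leaves two or more unassigned variables in every original $2$-clause. So unit propagation from $\neg v$ on these clauses reaches no conflict, and $v$ is not learned as a unit. This proves the claim.

At the start of the run the same argument applies to both blocks, so the first conflict does not learn a unit. By (d) it uses only $1$-clauses and learns a $1$-clause. It therefore bumps $a_2$ and $b_2$, but none of $p_2,q_2,s_2,e_2$.

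Every later conflict of the period learns a $1$-clause or a unit in $S_1$. Under the clause rule it bumps none of $p_2,q_2,s_2,e_2$. Under the analysis rule it bumps both $a_2$ and $b_2$, because it uses a $1$-clause. Otherwise it would use only clauses with a positive literal in $S_2$, and the learned clause would have such a literal too. Under either rule, the Domination Lemma shows that $a_2$ and $b_2$ outrank $p_2,q_2,s_2,e_2$ from the first conflict to the end of the period.

By the claim, the period must end with a conflict that belongs to block $2$. The backjump of the preceding conflict either kept its first seed decision, which is in $S_1$, or went to level $0$. So the trail of the new conflict was built from level $0$ after the preceding conflict. Its first seed decision is therefore on $a_2$ or $b_2$, say $a_2$, and $e_2$ is unassigned at that time. This decision makes $S_1$ true and $Z$ false, and propagates nothing else. Only seed variables have positive score, so the next decision is $\neg b_2$. Now only the two long clauses on $e_2$ are unit, and the conflict is wide. This contradiction proves the lemma.\qed

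\subsection{Proof of the Step Lemma}
\label{sec:stepproof}

Let $U$ consist of $j$ and all $k$ for which $P_{j,k}$ is true. Extend the trail by $P_{s,k}$ for $k\in U$ and by $\neg P_{i,s}$ for $i<s$. We check that no transitivity or antisymmetry clause is unit or falsified under this extension.
\begin{itemize}
\item Clauses with all indices below $s$ are unaffected. Clauses with an index above $s$ have two unassigned variables.
\item For $i,k<s$, the clauses $A(i,s,k)$, $A(k,i,s)$ and $B(i,s)$ are satisfied by $\neg P_{i,s}$.
\item For $i,k<s$, the clause $A(s,k,i)$ has two false literals only if $k\in U$ and $P_{k,i}$ is true. Then $i\in U$, since the old trail has no unit or falsified transitivity or antisymmetry clause. So the clause is satisfied.
\end{itemize}
Only column $s$ gains false entries, and their passes come after that of $P_{s,j}$. So until the end of that pass, only literals of the extension are propagated. The clauses $A(s,j,k)$, $A(i,s,j)$ and $B(j,s)$ ensure that all of them are.

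Now consider the reasons. In the pass of $P_{s,j}$, or of a false entry of column $j$, the only visited clauses that can propagate an entry of column $s$ are $A(i,s,j)$ and $B(j,s)$. The pass of a true entry $P_{j,k}$ also visits $A(j,k,s)$. That clause is unit only once $P_{j,s}$ is false, which happens later, in the pass of $P_{s,j}$. This proves part 1.

For part 2, first let $s\ne n-1$, so that $E(s,s-1)$ is in the database. It is falsified, and it is visited in the first pass of a literal $\neg P_{i,s}$. No other clause visited in this pass is falsified. The longer positive clauses of column $s$ have an entry that is not false. A clause $A(i,k,s)$ would need both $P_{i,k}$ and $P_{k,s}$ true; the latter is possible only for $k>s$, and then $P_{i,k}$ is not true. So the conflict is on $E(s,s-1)$.

Resolving with the reasons from part 1 gives $\neg P_{s,j}\lor E(j,s-1)$, and resolving with $E(j,s)$ gives $E(j,s-1)$. The analysis does not stop earlier. The first clause has $s-1\ge2$ literals of the current level. Each later one contains $\neg P_{s,j}$, together with either an entry of column $s$ or all of $E(j,s-1)$. The latter has a literal of the current level, because $E(j,s)$ became unit at this level.

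Finally let $s=n-1$. The only positive clause of column $n-1$ is $D(n-1)$, and it propagates $P_{n,n-1}$ in the first pass of a literal $\neg P_{i,n-1}$. At that moment the hypotheses of the lemma hold for the pair $(n-1,n)$. By the case just proved, there is a conflict whose analysis reaches $E(n-1,n-2)$. From there it continues as above.\qed

\section{Conclusions}

We have shown that the exponential advantage of CDCL with VSIDS over DPLL does not depend on the decay factor, the restart policy, the tie-breaking rule or the order of propagation. Every advantage that resolution has over a proof system closed under restrictions is realized, on suitable formulas, by all VSIDS solvers with fixed phase. Since $F^*$ is built from a refutation of $F$, this gives no method for finding refutations, and it is consistent with the lower bounds of~\cite{AM,Vin}.

Two questions remain open. For phase saving we cover almost all variable orders, but not all of them: the seed sets $a_j$ and $b_j$ to true, and a phase-saving solver remembers this. For the unmodified Ordering Principle, polynomial bounds are now known with restarts after every conflict and with no restarts. We have not proved one for arbitrary restart schedules, for other variable orders, or for decay factors above $1/2$.

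\end{document}
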